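# From level repulsion to participation entropy in Rosenzweig-Porter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical data for the real symmetric Rosenzweig-Porter model indicate that the derivative of the participation entropy obeys the scaling hypothesis at the localization transition, with exponent $\nu=1$. We prove this and compute the scaling function exactly. The derivation rests on an identity between eigenstates and eigenenergies: the entropy derivative is proportional to the amount by which the slope of the spacing distribution at the origin exceeds its Wigner-Dyson value. The scaling function is an explicit integral, is entire in the coupling, and interpolates between 0 and 1.

## 1. Introduction

The onset of quantum chaos can be detected from the repulsion between energy levels or from the spreading of eigenstates. The two diagnostics are usually measured separately, and few exact relations between them are known at a localization transition.

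The Rosenzweig-Porter (RP) model [1] is a natural place to look for one. As its parameter $\gamma$ grows, it passes from an ergodic phase to a non-ergodic extended one at $\gamma=1$, and it localizes at $\gamma=2$ [2]. The intermediate phase is by now well understood. Its wavefunctions were computed in [3, 4] and studied rigorously in [5–8], and its local level statistics are Wigner-Dyson [9].

Much less is known about the eigenstates at the localization transition. Pino, Tabanera and Serna [10] found numerically that several observables collapse, at both transitions, as functions of $(\gamma-\gamma_c)(\ln N)^{1/\nu}$. The only one that detects both transitions is the derivative of the participation entropy. At the localization transition it gave $\gamma_c=2.04(2)$ and $\nu=0.91(7)$. Later numerical work covered the three symmetry classes [11]. The analytical approaches to this regime are approximate resonance counting [12] and the first orders of the virial expansion [13, 14]. Integral formulas exist for the critical *level* correlations in the unitary [15] and orthogonal [16] classes, but we know of none for the entropy of the orthogonal model.

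Relations between levels and wavefunctions have been proposed before. Chalker, Lerner and Smith [17] used a Brownian motion of the Hamiltonian to connect, approximately, the form factor with the return probability. Bogomolny and Giraud [18] conjectured a relation between the entropy and the level compressibility.

Here we prove a relation that involves the smallest spacings instead, and use it to obtain the exact curve behind the entropy collapse of [10] at $\gamma=2$. Section 2 defines the model and states the results. Section 3 derives the relation. Section 4 computes the scaling function, extending the Kac-Rice method of [8] from simple to double eigenvalues. Section 5 is a summary.

## 2. Rosenzweig-Porter model

As in [10], $H$ is a real symmetric $N\times N$ matrix with independent centred Gaussian entries,

$$\langle H_{ii}^2\rangle=1,\qquad \langle H_{ij}^2\rangle=t=N^{-\gamma}/2 .$$

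Let $E_n$ be its ordered eigenvalues and $\psi_n$ its eigenvectors. We work at zero energy, where the level density is $\rho=\langle\sum_n\delta(E_n)\rangle$. The participation entropy and the spacing distribution are

$$S=-\frac1\rho\Big\langle\sum_{n,i}\delta(E_n)\,\psi_n(i)^2\ln\psi_n(i)^2\Big\rangle,\qquad
P(\omega)=\frac1\rho\Big\langle\sum_n\delta(E_n)\,\delta(\omega-\rho E_{n+1})\Big\rangle,$$

and $s=S/\ln N$. In the Gaussian orthogonal ensemble (GOE), $P'(0)\to\pi^2/6$. With $p$ the standard normal density, we set

$$\rho_0=Np(0),\qquad x=(\gamma-2)\ln N,\qquad \lambda=\rho_0\sqrt t=\frac{e^{-x/2}}{\sqrt{4\pi}} .$$

We prove four statements, in which $\epsilon>0$ is arbitrary.

**Entropy and repulsion.** Uniformly for $\gamma$ in bounded subsets of $[3/2,\infty)$,

$$-\frac{ds}{d\gamma}=4\lambda^2\Big[P'(0)-\frac{\pi^2}{6}\Big]+O(N^{3/2-\gamma+\epsilon}).\tag{1}$$

**Scaling.** Uniformly for bounded $x$,

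$$-\frac{ds}{d\gamma}=F(\lambda)+O(N^{-1/2+\epsilon}),\qquad S=2\int_0^\lambda F(u)\frac{du}{u}+o(1).\tag{2}$$

Here $F(\lambda)=4\pi\Phi(\lambda)/\lambda-2\pi^2\lambda^2/3$, and $\Phi$ is the explicit integral (21).

**Shape of the scaling function.** The function $F$ is entire and tends to 1 as $\lambda\to+\infty$. At small coupling,

$$F(\lambda)=\sqrt{2\pi}\,\lambda-\Big(\frac{2\pi^2}{3}-\mathcal G+\frac{4\pi^2}{3\mathcal G}\Big)\lambda^2+O(\lambda^3),\qquad \mathcal G=\frac{\Gamma(1/3)^6}{2^{8/3}\pi^2}.\tag{3}$$

**Correction to Wigner-Dyson repulsion.** For $3/2<\gamma_1<\gamma_2\le2$,

$$\int_{\gamma_1}^{\gamma_2}N^{2-\gamma}\Big[P'(0)-\frac{\pi^2}{6}\Big]d\gamma=\pi(\gamma_2-\gamma_1)+O(1/\ln N).\tag{4}$$

The slope $P'(0)$ measures how often levels are degenerate (compare [19]). For a symmetric $2\times2$ matrix $X$, write $\delta^{(3)}(X)=\delta(X_{11})\delta(X_{22})\delta(X_{12})$. The density of double zero modes is

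$$\mathcal N=\Big\langle\sum_V\delta^{(3)}(V^THV)\Big\rangle,$$

where $V$ runs over the $N\times2$ frames $(\psi_n,\psi_m)$ with $n<m$. In terms of the eigenvalues $E<E'$ of $X$, the volume element is $dX=\pi(E'-E)\,dE\,dE'$. A third level between $E$ and $E'$ contributes only at higher order in the spacing. Therefore

$$P'(0)=\pi\mathcal N/\rho^3.\tag{5}$$

## 3. Analytical characterization of the RP phases

In this section $\gamma\ge3/2$ is bounded, so $Nt\le N^{-1/2}$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le C_\epsilon N^\epsilon Y$ for every $\epsilon>0$.

We separate the first site,

$$H=\begin{pmatrix}a&w^T\\ w&K\end{pmatrix}.$$

The minor $K$ is again an RP matrix, so estimates for $H$ also apply to it. The joint density of its eigenvalues $\mu_k$ is $\prod_{k<l}|\mu_k-\mu_l|$ times a smooth function with Gaussian decay. The components $w_k$ of $w$ in its eigenbasis are independent Gaussians of variance $t$, independent of $K$.

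For a set of indices $I$, omitted when empty, define

$$\Sigma_I=\sum_{j\notin I}\frac{w_j^2}{\mu_j},\qquad
\kappa_I^2=1+\sum_{j\notin I}\frac{w_j^2}{\mu_j^2},\qquad
T_I=1+\frac1N\sum_{j\notin I}\frac{1+w_j^2/t}{|\mu_j|}.$$

Then $|\Sigma_I|\le Nt\,T_I$ and $\kappa_I\le\ell\,T_I$, with $\ell=1+N\sqrt t$.

The matrix $H$ has a zero mode when $a=\Sigma$, namely $\psi=(1,-K^{-1}w)/\kappa$. Since $\partial E_n/\partial a=\psi_n(1)^2$ and all sites are equivalent, integration over $a$ gives

$$\Big\langle\sum_n\delta(E_n)f_n\Big\rangle=N\big\langle p(\Sigma)\,f|_{a=\Sigma}\big\rangle,\qquad \rho S=N\langle p(\Sigma)\ln\kappa^2\rangle.\tag{6}$$

Here $f_n$ is any function of the spectrum with the level $n$ marked.

We use the eigenvalue-counting estimate of Combes, Germinet and Klein [20], which holds for any fixed off-diagonal part. It states that the mean number of ordered $r$-tuples of distinct indices with $|\mu_{k_i}|\le y_i$ is at most $\prod_i(2\rho_0y_i)$. Integrating over the $y_i$ gives, for $r\ge0$ and exponents $0\le\alpha_i<1$,

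$$\Big\langle\sum_{k_1,\dots,k_r\ {\rm distinct}}T_{k_1\dots k_r}^{\alpha_0}\prod_{i=1}^r|\mu_{k_i}|^{-\alpha_i}\Big\rangle\prec N^r.\tag{7}$$

To include the factor $T\ge1$, raise $\alpha_0$ close to 1 and use $(u+v)^{\alpha_0}\le u^{\alpha_0}+v^{\alpha_0}$. Letting $y_1\to0$ shows that (7) also holds with $\delta(\mu_{k_1})$ in place of $|\mu_{k_1}|^{-\alpha_1}$.

The weight in (6) is almost constant. Indeed, $\theta_I=1-p(\Sigma_I)/p(0)$ satisfies $0\le\theta_I\le|\Sigma_I|^\alpha$ for all $0\le\alpha\le1$. Hence

$$\langle\theta\rangle\prec Nt,\qquad \rho=\rho_0[1+O_\prec(Nt)].\tag{8}$$

### 3.1 Characterization via eigenenergies

Let

$$g(z)={\rm tr}(H-z)^{-1},\qquad \mathcal E=\sum_{k<l}\frac{\kappa_{kl}^2}{\kappa^2\mu_k\mu_l}.$$

We show that, up to errors $O_\prec(N^{3/2})$,

$$\langle g(i0)^2\rangle=-\pi^2\rho_0^2,\qquad
\langle\mathcal E\rangle=-\frac{\pi^2\rho_0^2}{6},\qquad
\Big\langle\sum_k\kappa_k\delta(\mu_k)\delta(w_k)\Big\rangle=\frac{2\mathcal N}{\rho_0}.\tag{9}$$

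The boundary value $z\to i0$ is taken after averaging.

**First average.** This is a quantitative form of the Cauchy law for resolvents [21]. Set $\eta=N^{-1/2}$. For a polynomial $f$,

$$\langle f(g(z))\rangle=\big\langle f(g(i\eta))\,e^{(i\eta-z){\rm tr}H-N(i\eta-z)^2/2}\big\rangle.\tag{10}$$

For real $i\eta-z$ this follows by shifting the diagonal, and analyticity extends it to ${\rm Im}\,z>0$. The exponential has mean one. At $z=0$ it is bounded, and its $j$-th derivative has $L^2$ norm $O(N^{j/2})$.

Next we bound $\xi=g(i\eta)-\langle g(i\eta)\rangle$. Removing the first site changes $g$ by $v'/(a-v)$, where $v(z)=z+w^T(K-z)^{-1}w$. At $z=i\eta$,

$$|v'|\le{\rm Im}\,v/\eta,\qquad \langle{\rm Im}\,v\rangle\le\eta+\pi\rho_0t\le C\eta.$$

The change is therefore at most $1/\eta$, and integration over $a$ bounds its mean square by $C/\eta$. Revealing the sites one at a time writes $\xi$ as a sum of $N$ martingale differences with these bounds, up to constants. Thus $\langle|\xi|^2\rangle\le CN^{3/2}$, and Azuma's inequality gives $\|\xi\|_q\le C_qN$ for every $q$. By Hölder's inequality, $\langle|\xi|^3\rangle\prec N^{5/2}$.

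The symmetry $H\to-H$ gives $\langle g(i0)\rangle=i\pi\rho$. By (10), this differs from $\langle g(i\eta)\rangle$ by $O(N^{3/4})$. Applying (10) to $(g-i\pi\rho)^2$ and $(g-i\pi\rho)^3$ bounds their means at $i0$ by $O(N^{3/2})$ and $O_\prec(N^{5/2})$. Differentiating (10) bounds $\langle gg'\rangle$ and $\langle g''\rangle$ by $O(N^{5/2})$. Together with (8), this gives the first relation in (9), and also

$$\langle g^3-3gg'+g''\rangle\big|_{z=i0}=-i\pi^3\rho_0^3+O_\prec(N^{5/2}).\tag{11}$$

**Second average.** At $a=\Sigma$,

$$\det(H-z)=-z\det(K-z)\Big[1+\sum_k\frac{w_k^2}{\mu_k(\mu_k-z)}\Big].$$

Comparing the coefficients of $z^3$ and $z$ shows that $\mathcal E=\sum_{m<m'}(E_mE_{m'})^{-1}$, summed over the nonzero levels. Moreover, $(g^3-3gg'+g'')/6$ is the third elementary symmetric function of the numbers $(E_n-z)^{-1}$. Its partial fraction expansion and (6) give

$$\rho_0\langle(1-\theta)\mathcal E\rangle=\frac1{6\pi}{\rm Im}\langle g^3-3gg'+g''\rangle\big|_{z=i0}.$$

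By (11), it remains to show that $\langle\theta|\mathcal E|\rangle\prec N^{3/2}$.

Put $u_k=|w_k/\mu_k|$ and $\alpha=1-3\epsilon$. For $q,q'\ge0$ with $q+q'\le2$,

$$\theta\le|\Sigma_{kl}|^\alpha+|w_ku_k|^\alpha+|w_lu_l|^\alpha,\qquad
\frac{\kappa_{kl}^2}{\kappa^2}\le\Big(\frac{\kappa_{kl}}{u_k}\Big)^{q}\Big(\frac{\kappa_{kl}}{u_l}\Big)^{q'}.\tag{12}$$

For the three terms bounding $\theta$, choose $(q,q')=(\epsilon,\epsilon)$, $(\alpha+\epsilon,\epsilon)$ and $(\epsilon,\alpha+\epsilon)$, respectively. In each case $T_{kl}$, $|\mu_k|^{-1}$ and $|\mu_l|^{-1}$ appear with the power $1-\epsilon$. Then (7) bounds the average by $CN^{2+C\epsilon}(Nt+\ell\sqrt t)\le CN^{3/2+C\epsilon}$, as required.

**Third average.** A double zero mode occurs when $\mu_k=w_k=0$ and $a=\Sigma_k$. The kernel is spanned by $\psi$, with the term $k$ omitted, and by the $k$-th eigenvector of $K$. To first order around such a matrix, the entries $11$, $22$ and $12$ of $V^THV$ in this frame are

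$$(a-\Sigma_k)/\kappa_k^2,\qquad \mu_k,\qquad w_k/\kappa_k.$$

The projector on the kernel has trace 2 and first diagonal entry $\kappa_k^{-2}$. Equivalence of the sites then gives

$$\mathcal N=\frac N2\Big\langle\sum_k\kappa_k\,p(\Sigma_k)\,\delta(\mu_k)\delta(w_k)\Big\rangle.\tag{13}$$

To replace $p(\Sigma_k)$ by $p(0)$ we need a bound on level repulsion. Let $1<q<2$. The matrix $K^2+ww^T$ is a principal submatrix of $H^2$, and its inverse has diagonal entries $(\mu_k^2+w_k^2/\kappa_k^2)^{-1}$. If $E_n=0$, interlacing and concavity give

$$\sum_{m\ne n}|E_m|^{-q}\le{\rm tr}(K^2+ww^T)^{-q/2}\le\sum_k\Big(\mu_k^2+\frac{w_k^2}{\kappa_k^2}\Big)^{-q/2}\le\sum_k\Big|\frac{\kappa_k}{w_k\mu_k}\Big|^{q/2}.$$

We average with (6) and (7) and apply the result to $K$:

$$\Big\langle\sum_{k\ne l}\delta(\mu_k)|\mu_l|^{-q}\Big\rangle\prec N^2\ell/\sqrt t.\tag{14}$$

Now take $q=2-\epsilon$, so that $\kappa_k\theta_k\le\ell(Nt)^{1-\epsilon}T_k^q$. Bound $T_k^{q/2}$ by subadditivity and square the result. The cross terms are controlled by (7) and the diagonal terms by (14). The error made in (13), divided by $\rho_0$, is at most

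$$CN^{C\epsilon}\,t^{-1/2}\,\ell\,Nt\,(N+\ell/\sqrt t)\le CN^{1+C\epsilon}\ell^2\le CN^{3/2+C\epsilon}.$$

This completes the proof of (9).

### 3.2 Characterization via eigenstates

Note that $-ds/d\gamma=t\,\partial_tS$. We first replace $S$ by $U=\langle\ln\kappa^2\rangle$. From (6),

$$S-U=\frac{U\langle\theta\rangle-\langle\theta\ln\kappa^2\rangle}{1-\langle\theta\rangle}.$$

All moments of $\ln\kappa$ are $\prec1$ by (7). After dividing $H$ by $\sqrt t$, the parameter $t$ enters only through the law of the diagonal and through $\theta$. So $t\partial_t$ either inserts $\frac12\sum_i(1-K_{ii}^2)$, which is $O(\sqrt N)$ in every $L^q$, or replaces $\theta$ by $\frac12\Sigma^2e^{-\Sigma^2/2}\le\theta$. Hölder's inequality and (8) give

$$S-U\prec Nt,\qquad t\partial_t(S-U)\prec N^{3/2}t,\qquad t\partial_tU\prec\sqrt N.\tag{15}$$

Write $\partial_{ij}=\partial/\partial H_{ij}$ and consider the operator

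$$\mathcal L=\sum_i\partial_{ii}^2+\frac12\sum_{i<j}\partial_{ij}^2-\frac12\Big(\sum_i\partial_{ii}\Big)^2,$$

acting in the sense of distributions. Inside an average, its middle term acts as $\partial_t$. The other two terms insert Hermite polynomials of size $O(N)$, by integration by parts. Hence

$$\partial_tU=\langle\mathcal L\ln\kappa^2\rangle+O_\prec(N).\tag{16}$$

This average can be computed exactly. Where $f$ is smooth, $\mathcal Lf$ is the quadratic term of $f(H+X)$ averaged over a GOE matrix $X$, minus the same term at $X=1$. The averaging rule is $\overline{XBX}={\rm tr}B+B^T$.

Let $G=0\oplus K^{-1}$ and $m_j=\psi^TG^j\psi$. Under $H\to H+X$, the vector $\kappa\psi$ is multiplied by $1-GX+GXGX-\cdots$. This gives

$$\mathcal L\ln\kappa^2={\rm tr}G^2+2m_1{\rm tr}G-2m_2,\qquad \mathcal L\ln\det K^2=-({\rm tr}G)^2$$

away from the singularities. The sum of these two expressions is $-2\mathcal E$.

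To include the singularities, consider the polynomial

$$D=\kappa^2\det K^2=\det(K^2+ww^T).$$

The linear variation of $\ln D$ is $2\,{\rm tr}\,\tilde GX$, with $\tilde G=(1-\psi\psi^T)G$. One checks that

$$({\rm tr}\tilde G)^2-{\rm tr}\tilde G^2=2\mathcal E,\qquad {\rm tr}\tilde G\tilde G^T=\sum_k(\mu_k^2+w_k^2/\kappa_k^2)^{-1}.$$

With $D_k=\kappa_k^2\prod_{l\ne k}\mu_l^2$, the chain rule yields

$$\frac1\alpha\mathcal LD^\alpha=2\alpha\sum_kD_k^\alpha\Big(\mu_k^2+\frac{w_k^2}{\kappa_k^2}\Big)^{\alpha-1}-2(1+2\alpha)D^\alpha\mathcal E.\tag{17}$$

For ${\rm Re}\,\alpha>2$ the function $D^\alpha$ is twice continuously differentiable, so (17) may be averaged. We continue the averaged identity analytically to $\alpha>0$ and let $\alpha\to0$ at fixed $N$. Two bounds justify these steps.

- By (12), $\mathcal E\in L^q$ for some $q>1$.
- For $0<\alpha\le1/4$, averaging the $k$-th summand over $w_k$ gives at most $C\alpha D_k^\alpha|\mu_k|^{2\alpha-1}\min(\kappa_k,|\mu_k|^{-1})$. The minimum is at most $1+\sum_{l\ne k}(1+|w_l|)/|\mu_k-\mu_l|$. Its poles are cancelled by the eigenvalue density.

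In the plane, $\alpha(u^2+v^2)^{\alpha-1}\to\pi\delta(u)\delta(v)$. The remaining factor $\det K^2$ is treated by replacing $K$ with $K-i0$. We arrive at the exact identity

$$\langle\mathcal L\ln\kappa^2\rangle=2\pi\Big\langle\sum_k\kappa_k\delta(\mu_k)\delta(w_k)\Big\rangle-2\langle\mathcal E\rangle+{\rm Re}\big\langle[{\rm tr}(K-i0)^{-1}]^2\big\rangle.$$

Substituting (9), (15) and (16),

$$-\frac{ds}{d\gamma}=\frac{4\pi t\mathcal N}{\rho_0}-\frac{2\pi^2}{3}\lambda^2+O_\prec(N^{3/2}t).\tag{18}$$

By (15) and (18), the first term on the right is $\prec\sqrt N$. By (8), we may therefore multiply it by $(\rho_0/\rho)^3$ within the same error. With (5), this proves (1).

We also need the size of the entropy:

$$U\le\sqrt{8\pi}\,\lambda,\qquad |U-\ln(1+\lambda^2)|\le C.\tag{19}$$

The level density is at most $\rho_0$, so $\langle\sum_k\ln(1+u_k^2/c^2)\rangle\le\sqrt{8\pi}\lambda/c$ for every $c>0$. Taking $c=1$ and $c=\lambda$ gives the two upper bounds.

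For the lower bound, let $1\le y\le\sqrt\lambda$, and let $n$ count the levels with $|\mu_k|\le y/\rho_0$. The argument for (8) applies at every energy in this interval, so $\langle n\rangle=2y[1+O(N^{-1/3})]$. The counting estimate gives $\langle n(n-1)\rangle\le4y^2$. By Chebyshev's inequality, $n=0$ has probability at most $C/y$. The same bound holds for the event that the level nearest to zero has $|w_k|<\sqrt t/y$. Thus $\kappa^2<\lambda^2/y^4$ has probability at most $C/y$, and integration over $\ln y$ completes (19).

Integrating (1) over $\gamma$ and using (15) and (19) proves (4).

## 4. Scaling hypothesis

The first term in (18) equals $4\pi\Phi_N/\lambda$, where $\Phi_N=t^{3/2}\mathcal N$ is the density of double zero modes of $H/\sqrt t$. We now compute it. Write $H/\sqrt t=A+W$, where $W$ is a GOE matrix with off-diagonal variance 1. The matrix $A$ is diagonal, with independent entries $a_i$ of variance $\sigma^2=1/t-2$.

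### 4.1 The scaling function

The invariant planes of a matrix $X$ are the zeros of $V\mapsto V_\perp^TXV$, where $V_\perp$ completes $V$ to an orthogonal matrix. When $V^TXV=0$, the Jacobian is $(\det X_\perp)^2$, with $X_\perp=V_\perp^TXV_\perp$. For a single real eigenvector it would be the absolute value of a determinant. The square is what makes the present calculation possible.

The measure on planes is $\pi^{-1}\delta^{(3)}(V^TV-1)\,dV$, and the three blocks of $W$ are independent Gaussians. The Kac-Rice formula therefore gives

$$\Phi_N=\frac1{\sqrt{2\pi}}\int\frac{dV}{(2\pi)^N}\,\delta^{(3)}(V^TV-1)\Big\langle e^{-\frac12{\rm tr}V^TA^2V+\frac14{\rm tr}(V^TAV)^2}\det(A_\perp+W_\perp)^2\Big\rangle.$$

Four identities factorize this expression over the rows $v_i\in\mathbb R^2$ of $V$. In them, $B$, $J$ and $Y$ are real symmetric $2\times2$ matrices.

1. The orthogonal-symplectic duality with a source [22] states that $\langle\det(A_\perp+W_\perp)^2\rangle_W=\langle\det(A_\perp-iy_1)\det(A_\perp-iy_2)\rangle_y$. The real variables $y_1,y_2$ have density proportional to $(y_1-y_2)^4e^{-(y_1^2+y_2^2)/2}$.

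2. The Cauchy-Binet formula gives $\det(A_\perp-z)=\sum_{i<j}\det(v_i,v_j)^2\prod_{k\ne i,j}(a_k-z)$. This equals $\Box\prod_i(a_i-z+v_i^TJv_i)$ at $J=0$, where $\Box=\partial_{J_{11}}\partial_{J_{22}}-\frac14\partial_{J_{12}}^2$.

3. On $V^TV=1$, the exponential equals $2^{3/2}\langle\exp[-\frac12\sum_iv_i^T(a_i+B)^2v_i]\rangle_B$. Here $B$ has density proportional to $e^{-{\rm tr}B^2/2}$.

4. For $Q=c+iY$ and any $c>0$, we have $\delta^{(3)}(V^TV-1)=(32\pi^3)^{-1}\int dY\,e^{\frac12{\rm tr}\,Q(1-V^TV)}$, with $dY=dY_{11}dY_{22}dY_{12}$.

Set $M=(a+B)^2+Q$. The Gaussian integral over one row is

$$h(a)=\frac{(a-iy_1+{\rm tr}J_1M^{-1})(a-iy_2+{\rm tr}J_2M^{-1})+2\,{\rm tr}J_1M^{-1}J_2M^{-1}}{\sqrt{\det M}},$$

with the root positive at $Y=0$. We obtain

$$\Phi_N=\frac1{16\pi^{7/2}}\Big\langle\int dY\,e^{{\rm tr}Q/2}\,\Box_1\Box_2\,\phi^N\Big|_{J_1=J_2=0}\Big\rangle_{B,y},\tag{20}$$

$$\phi=1+\frac{\Omega_\sigma}{\sqrt{2\pi}\,\sigma},\qquad \Omega_\sigma=\int_0^\infty e^{-a^2/2\sigma^2}\,[h(a)+h(-a)-2]\,da.$$

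Let $\Omega$ denote the last integral without its Gaussian factor.

We take $N\to\infty$ with $\lambda$ in a compact subset of $(0,\infty)$, so that $N/(\sqrt{2\pi}\sigma)=\lambda+O(N^{-2})$. Choose

$$c=r^2=1+\tfrac14({\rm tr}B^2+y_1^2+y_2^2),\qquad R^2=r^2+\|Y\|.$$

The Gaussian weights and $|e^{{\rm tr}Q/2}|$ then combine into a multiple of $e^{-r^2}$. The eigenvalues of ${\rm Re}\,M$ are comparable to $a^2+r^2$.

At $J_1=J_2=0$ we have $|h(a)+h(-a)-2|\le C\min(1,R^2/a^2)$, and the $J$-derivatives of $h$ are $O((1+|a|)^{-3})$. Hence

$$|\Omega|+|\Omega_\sigma|\le CR,\qquad |\Omega_\sigma-\Omega|\le CR^2/\sigma,$$

and the same bounds hold for their $J$-derivatives.

For the decay in $Y$, use $|\det M|\ge\chi^{-1}\det{\rm Re}M$, where $\chi=(1+\|Y\|^2/\|{\rm Re}M\|^2)^{-1/2}$. The function $|h|^2$ at $Y=0$ obeys the same symmetrized bound as $h$, with $R=r$. The Cauchy-Schwarz inequality thus gives

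$$|\phi|^2\le(1+Cr/N)\,\langle\chi\rangle_a.$$

For $\|Y\|\ge r^2$, the region $a^2\le\|Y\|$ shows that $\langle\chi\rangle_a\le1-C^{-1}\min(1,\|Y\|^{1/2}/N)$. Also $\langle\chi\rangle_a\le C(N^2+r^2)/\|Y\|$. For each fixed $m$ and large $N$, these bounds imply

$$|\phi|^{N-5}\le C_me^{Cr}(1+\|Y\|)^{-m}.$$

In the limit, the same estimate holds for $|e^{\lambda\Omega}|$.

The inequality $|u^n-v^n|\le n|u-v|\max(|u|,|v|)^{n-1}$ now shows that replacing $\phi^N$ by $e^{\lambda\Omega}$ in (20) changes the integrand by at most $CR^C/N$ times this majorant. Therefore $\Phi_N=\Phi(\lambda)+O(1/N)$, where $\Phi$ is the resulting integral.

Three of its integrations can be done. A rotation brings $B$ to the form $b_0+{\rm diag}(b,-b)$. Write $y_{1,2}=y_0\pm y$. After shifting $a$, the function $\Omega$ depends on $b_0$ and $y_0$ only through $\zeta=b_0+iy_0$, and polynomially. The weight and $c$ depend only on $|\zeta|$, so averaging over the phase of $\zeta$ sets $\zeta=0$ in $\Omega$. Cauchy's theorem then allows any $c>0$. The result is

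$$\boxed{\;\Phi(\lambda)=\frac1{3\pi^4}\int_0^\infty\! db\int_0^\infty\! dy\;b\,y^4e^{-b^2-y^2}\int dY\,e^{{\rm tr}Q/2}\,\Box_1\Box_2\,e^{\lambda\Omega}\Big|_{J_1=J_2=0}\;}\tag{21}$$

with $B={\rm diag}(b,-b)$, $y_1=-y_2=y$, and the $Y$ integral taken first. Since $\det M$ is quartic in $a$, $\Omega$ is an elliptic integral.

Together with (18), this proves the first part of (2). The second part follows by integrating $t\partial_tS=\frac12\lambda\partial_\lambda S$, since (15) and (19) control the endpoint $\lambda\to0$.

### 4.2 The localized side

Return to $c=r^2$. Because $\|YM^{-1}\|\le1+\|{\rm Re}M\|\,\|M^{-1}\|\le C$, the matrix $M$ stays invertible when the contour is bent to

$$Q=r^2+iY-\varepsilon(1+Y^2)^{1/2},$$

with $\varepsilon$ a small constant. The bounds on $h$ and $\Omega$ persist. During the deformation $\Omega$ changes by $O(\varepsilon R)$, while the integrand gains a factor $e^{-\varepsilon\|Y\|/2}$, so there is no contribution from infinity.

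On the bent contour, the integrand is bounded by a polynomial times $\exp(-r^2-\varepsilon\|Y\|/2+C|\lambda|R)$. This is integrable for every complex $\lambda$, so $\Phi$ is entire.

On this contour (20) also holds for small matrix sizes. To see this, insert $e^{\epsilon\,{\rm tr}(Q-r^2)^2}$ in the Fourier inversion, bend the contour, and let $\epsilon\to0$. Expanding $\Omega_\sigma^k$ in powers of $\phi$ then shows that the coefficient of $\lambda^k$ in $\Phi$ is

$$\varphi_k=\lim_{\sigma\to\infty}\frac{(\sqrt{2\pi}\sigma)^k}{k!}\sum_{j=2}^k(-1)^{k-j}\binom kj\Phi_j,$$

where all $\Phi_j$ are taken at the same $\sigma$. In particular $\varphi_0=\varphi_1=0$, so $F$ is entire. Thus the virial series for $F$ converges at every coupling.

Let $\tau^2=\sigma^2+2$. Then $\Phi_2=(2\pi)^{-3/2}\tau^{-2}$, which gives $\varphi_2=1/\sqrt{8\pi}$.

A $3\times3$ matrix with a double zero mode has rank one. Its off-diagonal entries $w_1,w_2,w_3$, now standard Gaussians, fix its diagonal entries $d_i=w_1w_2w_3/w_i^2$. Its range is spanned by the unit vector with components $u_i\propto1/w_i$. The Jacobian from the diagonal to the block on the kernel is $|u_1u_2u_3|$. Hence

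$$6\varphi_3=\lim_{\tau\to\infty}\Big[\Big\langle|w_1w_2w_3|\Big(\sum_iw_i^{-2}\Big)^{3/2}e^{-\sum_id_i^2/2\tau^2}\Big\rangle-3\tau\Big].$$

Add and subtract $\sum_i|w_i|^{-3}$ from the power $3/2$. Using $d_i$ as integration variable, each of these three terms contributes

$$\tau+\frac2\pi\int\frac{p(w)-p(0)}{w^2}\,dw+o(1)=\tau-\frac2\pi+o(1).$$

The remainder is integrable without the cutoff. We use the subtracted Laplace representation of the power $3/2$, together with $\langle|w|e^{-z^2/2w^2}\rangle=\sqrt{2/\pi}\,zK_1(z)$, where $K_0,K_1$ are the modified Bessel functions. This gives

$$6\varphi_3=\frac{12}{\pi^2}\int_0^\infty\frac{(zK_1)^3-3zK_1+2}{z^4}\,dz-\frac6\pi=-\frac{12}{\pi^2}\int_0^\infty K_0K_1^2\,dz.$$

The last step uses $(zK_1)'=-zK_0$ and $\int_0^\infty z^{-2}K_0\,dz=\pi/2$. Integrals that diverge at zero are defined by analytic continuation of the Mellin transform.

Let $c_k=\int_0^\infty z^kK_0^3\,dz$. Integrating $(K_0^3)''+(K_0^3)'/z=6K_0K_1^2+3K_0^3$ gives $6\int K_0K_1^2=c_{-2}-3c_0$. From [23],

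$$c_0=\frac{3\pi\mathcal G}{8},\qquad 9c_2=c_0-\frac{\pi^3}{\mathcal G},\qquad (k+1)^4c_k-2(5k^2+20k+21)c_{k+2}+9c_{k+4}=0.$$

The recurrence is the Mellin transform of a differential equation, so it continues to $k=-2$, where it reads $c_{-2}=2c_0-9c_2$. Thus $\varphi_3=(c_0+9c_2)/(3\pi^2)$, which proves (3).

### 4.3 The non-ergodic side

It remains to show that $F\to1$. We first establish that $\Phi$ has an asymptotic expansion in integer powers of $\lambda$.

At $J_1=J_2=0$, write $\Omega=I_2+y^2I_0$, where $I_0=\int_{\mathbb R}(\det M)^{-1/2}da$. In (21), rescale $a,b,y$ by $\lambda$ and $Q$ by $\lambda^2$. The exponent becomes

$$\lambda^2[\Psi-y^2(1-I_0)],\qquad \Psi=\tfrac12{\rm tr}Q-b^2+I_2.$$

On ${\rm Re}\,Q=c$,

$$|\det M|^{-1/2}\le\frac12\sum_\pm\frac1{(a\pm b)^2+c},\tag{22}$$

with equality for all $a$ only at $b=0$, $Y=0$. For $c=\pi^2$, integration of (22) gives $|I_0|<1$ and ${\rm Re}\,\Psi<0$ away from that point. At infinity, $I_0\to0$ and ${\rm Re}\,\Psi\le-C^{-1}(b+\|Y\|^{1/2})$. The last bound comes from the deficit in (22) near $a=b$ and in the range $b\ll a\ll\|Y\|^{1/2}$.

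For $c$ slightly above $\pi^2$ we may therefore integrate over $y$ first. This leaves finitely many integrals of

$$\lambda^ke^{\lambda^2\Psi}(1-I_0)^{-j-1/2}$$

against analytic amplitudes of polynomial growth, with $j$ and $k$ integers. Letting $c\downarrow\pi^2$, everything outside a neighbourhood of $b=0$, $Q=\pi^2$ is exponentially small.

Inside this neighbourhood, write $Q=z+iY'$ with $Y'$ traceless. At $b=0$, $Y'=0$ we have $I_0=\pi/\sqrt z$ and $\Psi=z-\pi\sqrt z$. So $1-I_0$ has a simple zero $z_*(b,Y')$ near $\pi^2$, where $\partial_z\Psi$ is close to $1/2$. We push the $z$ contour to the left into a loop around $z_*$. Watson's lemma gives $e^{\lambda^2\Psi(z_*)}$ times an asymptotic series, uniformly in $b$ and $Y'$.

Expanding $\det M$ to second order gives

$$\Psi(z_*)=-b^2-\frac{{\rm tr}\,Y'^2}{8\pi^2}+\cdots,$$

so Laplace's method applies to the remaining integrals. It follows that $F(\lambda)$ is a polynomial in $\lambda$ plus $O(1/\lambda)$.

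On the other hand, (2), (15) and (19) give

$$2\int_0^\lambda F(u)\frac{du}u=\ln(1+\lambda^2)+O(1).$$

The polynomial must therefore be the constant 1, and $F(\lambda)=1+O(1/\lambda)$.

## 5. Summary

For $\gamma>3/2$, we have shown that the growth of the participation entropy in the orthogonal RP model is fixed by the density of level degeneracies. The entropy derivative and the spacing distribution, measured separately in [10], are tied together by (1).

This relation gives the exact scaling function of $ds/d\gamma$ at the localization transition. It depends on $\gamma$ and $N$ only through $(\gamma-2)\ln N$, so the fitted values of [10] become $\gamma_c=2$ and $\nu=1$ exactly. At zero energy the corrections to scaling decay as a power of $N$, and there are none in powers of $1/\ln N$.

The relation also quantifies the slow approach to Wigner-Dyson statistics seen in [10] at $\gamma=1.8$. In the averaged sense of (4), the slope of the spacing distribution exceeds its GOE value by $\pi N^{\gamma-2}$. At $\gamma=1.8$ and $N=24000$, this term is still about a quarter of $\pi^2/6$.

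Our error bound does not vanish for $\gamma\le3/2$. The ergodic transition and the Kullback-Leibler divergences are not treated here.
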